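\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\Large Random Energy Model with complex replica number and complex temperature: exact asymptotics and infinitely many phases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The moments of the partition function of the Random Energy Model are found rigorously, with prefactors, when both the temperature and the replica number are complex. The four-phase diagram proposed by Saakian is incomplete. There is an infinite sequence of further phases, in which finitely many replicas leave the condensate. For the principal branch of the power, the free energy of the correlated paramagnetic phase is periodic in the imaginary part of the replica number. The zeros in the replica plane and the parameter values coming from string theory are also considered.
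\end{abstract}

\section{Introduction}

The Random Energy Model (REM) [1] is the simplest spin glass, and its moments are the standard test of the replica method. It has $M$ independent centered Gaussian energies $E_i$ of variance $N=2\ln M$, so that the critical inverse temperature is $1$. With $X_i=-E_i$ we consider
\begin{equation}
z=\sum_{i=1}^M e^{\beta X_i},\qquad \la z^\mu\ra,\qquad \beta=\beta_1+i\beta_2,\quad \mu=\mu_1+i\mu_2 .
\end{equation}

Real $\beta$ and $\mu$ were treated by Gardner and Derrida [2]. At real temperature, Ogure and Kabashima [3] studied complex $\mu$ and the zeros in the replica plane for a discrete REM, and Derrida and Mottishaw [4] gave contour representations and finite size corrections. At complex temperature the typical size of $z$ was found in [5] and rederived with replicas in [6]. Kabluchko and Klimovsky [7] proved these formulas and found the limit laws of $z$.

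Saakian [8], motivated by strings in dimension $d>1$, took both parameters complex. By comparing four approximations of the characteristic function of $z$ he obtained four phases: paramagnetic (PM), spin glass (SG), Lee--Yang--Fisher (LYF) and correlated paramagnetic (CPM). The neglected terms were not estimated. Limit laws and large deviations do not settle the question, because a complex moment can be exponentially smaller than the moment of the modulus. We know of no rigorous solution.

Here we give one, and it differs from [8] in three ways. There are infinitely many phases. The CPM formula of [8] fails for the principal branch of $z^\mu$. The restriction $\mu_1>-2$, found in [8] for the LYF phase, applies at all the complex temperatures considered.

In section 2 we define the moments. Section 3 contains a qualitative derivation and the theorems, and section 4 applies them to the string parameters. The proofs are in Appendices A and B.

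\section{Complex powers of the partition function}

The law of $z$ is unchanged by $\beta\to-\beta$ and conjugated by $\beta\to\bar\beta$. We assume throughout that $\beta_1,\beta_2>0$, and put
\begin{equation}
Q(s)=\re s^2,\qquad w(s)=\tfrac12\,(1+Q(s)),
\end{equation}
so that $|M\la e^{sX}\ra|=e^{Nw(s)}$. Typically $|z|\approx e^{NF}$, where [5,7]
\begin{equation}
\begin{array}{lll}
\text{region SG:}&\beta_1>\frac12,\ \beta_1+\beta_2>1,&F=\beta_1,\\[1mm]
\text{region LYF:}&\beta_1<\frac12,\ |\beta|^2>\frac12,&F=\frac14+\beta_1^2,\\[1mm]
\text{region PM:}&\text{outside the closures of SG and LYF},\quad&F=w(\beta).
\end{array}
\end{equation}
We take $\beta$ in one of these open regions and set $y=F/\beta_1$. A single level has the typical size of $z$ when $X_i=Ny$. One has $y=1$ in SG and $y>1$ in the other two regions.

Since $z$ is complex, $z^\mu$ needs a branch. The single-valued powers are $z^a\bar z^b$ with $a-b$ an integer, and we study all of them:
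\begin{equation}
Z_k(\mu)=\la |z|^\mu e^{ik\arg z}\ra=\la z^a\bar z^b\ra,\qquad a=\frac{\mu+k}2,\quad b=\frac{\mu-k}2,\quad k\in\mathbb Z .
\end{equation}
The case $k=0$ is $\la|z|^\mu\ra$, which is used in Eq.~(23) of [8]. The principal branch, $\arg z\in(-\pi,\pi]$, is a superposition of all the $Z_k$.

The natural variable is
\begin{equation}
\lambda=\lambda_1+i\lambda_2=a\beta+b\bar\beta=\beta_1\mu+ik\beta_2 .
\end{equation}
Let $\mathcal L=\{p\beta+q\bar\beta:\ p,q=0,1,2,\dots\}$. The prefactors involve
\begin{equation}
\gamma_k(\mu)=i^k\frac{\Gamma(-b)}{\Gamma(1+a)}=\gamma_{-k}(\mu),\qquad
f_\theta(t)=\exp\big(2i\re e^{\beta t+i\theta}\big),\qquad
\hat f_\theta(\zeta)=\int_{-\infty}^\infty(f_\theta(t)-1)e^{-\zeta t}dt .
\end{equation}
The integral converges for $0<\re\zeta<\beta_1$. Taylor expansion of $f_\theta$ at $t=-\infty$ continues it meromorphically, with poles in $\mathcal L$. For $\mu_1>-2$ and $\lambda\notin\mathcal L$, the number $\gamma_k(\mu)$ is finite and nonzero. In region SG,
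$$-\re\hat f_\theta(1)=\int(1-\re f_\theta(t))e^{-t}dt>0 .$$

\section{Qualitative derivation and exact form of the REM phases}

For integers $a,b\ge0$, expand $z^a\bar z^b$ and group the replicas that occupy the same level. A block with $p$ copies of $z$ and $q$ copies of $\bar z$ contributes $e^{Nw(s)}$, where $s=p\beta+q\bar\beta$. The CPM phase is the single block $s=\lambda$, which we call the condensate.

The function $w$ is convex in $\re s$ but concave in $\im s$. A condensate with a large imaginary part therefore gains by releasing single replicas, each of which removes $\beta_2$ from that imaginary part. For example, take $\beta=1+3i$ and the moment $\la z^4\bar z^2\ra$. The single block gives $w(6+6i)=\frac12$, while releasing one replica gives $w(5+3i)+w(1+3i)=5$. We prove that this mechanism persists for complex $\mu$.

The competing terms have the form $A_\nu S_\nu$, with $A_\nu$ independent of $N$. The {\it bulk} terms are
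\begin{equation}\label{bulk}
\begin{array}{lll}
\text{PM:}&S=e^{N(\mu F+ik\beta_1\beta_2)},&A=1,\\[2mm]
\text{SG:}&S=e^{N\lambda}(2\pi N)^{-\lambda/2},&
A=\dfrac{\beta_1\Gamma(-\lambda)}{\pi\gamma_k(\mu)}\displaystyle\int_0^{2\pi}e^{-ik\theta}\big(-\hat f_\theta(1)\big)^\lambda d\theta,\\[4mm]
\text{LYF:}&S=e^{N(\mu F+ik\beta_1\beta_2-|k|(F-w(\beta)))},\quad&A=\Gamma\big(1+\frac{\mu+|k|}2\big)\big/|k|!\,,\\[3mm]
\text{edge:}&S=e^{N(\lambda y+(1-y^2)/2)}/\sqrt{2\pi N},&
A=\dfrac{\Gamma\big(\frac{y-\lambda}{2\beta_1}\big)\,\gamma_k\big(\frac{y-ik\beta_2}{\beta_1}\big)}{2\beta_1\gamma_k(\mu)} .
\end{array}
\end{equation}
The first three are present when $\beta$ lies in the region of the same name. The edge term is present in region LYF when $k\ne0$. There $z$ is nearly an isotropic Gaussian, and this term describes the anisotropy caused by one level near $Ny$.

The {\it condensed} terms are, for $j=0,1,2,\dots$,
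\begin{equation}\label{cond}
\begin{array}{lll}
\text{CPM}_j:&S=\la z\ra^j\,Me^{N(\lambda-j\beta)^2/2},\quad&A=\binom aj,\\[2mm]
\text{CPM}_{-j}:\ &S=\la\bar z\ra^j\,Me^{N(\lambda-j\bar\beta)^2/2},&A=\binom bj .
\end{array}
\end{equation}
CPM$_0$ is present when $\lambda_1>y$. For $j\ge1$, CPM$_{\pm j}$ is present when $\lambda_1-j\beta_1>\max(y,\beta_1)$.

Let $\Phi_\nu=\lim N^{-1}\ln|S_\nu|$. In particular, for every integer $j$,
\begin{equation}
\Phi_j=\tfrac12\big[1+(\lambda_1-|j|\beta_1)^2-(\lambda_2-j\beta_2)^2\big]+|j|\,w(\beta).
\end{equation}
Let $\Phi$ be the largest exponent among the terms present. A term with $\Phi_\nu=\Phi$ is called {\it leading}.

\medskip
{\bf Theorem 1.} {\it For large $M$, the average $Z_k(\mu)$ converges absolutely if and only if $\mu_1>-2$. If $\mu_1>-2$ and $\lambda\notin\mathcal L\cup\{y\}$, then as $M\to\infty$
\begin{equation}\label{main}
Z_k(\mu)=\sum_{\nu\ \mathrm{leading}}\big(A_\nu+o(1)\big)S_\nu .
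\end{equation}
The leading amplitudes are finite. They are nonzero, except that the SG amplitude may vanish on a discrete set of $\mu$.}
\medskip

If $\beta_2<\beta_1$, the only condensed term that can lead is CPM$_0$ (Lemma 2). Suppose $\beta_2>\beta_1$ and $\lambda_2>0$. Then $\Phi_{-j}<\Phi_j$ for $j\ge1$, and
\begin{equation}
\Phi_j-\Phi_{j-1}=(\beta_2^2-\beta_1^2)(\tau-j),\qquad
\tau=\frac{\frac12+\beta_2\lambda_2-\beta_1\lambda_1}{\beta_2^2-\beta_1^2}.
\end{equation}
So $\Phi_j$ is the largest condensed exponent in the strip $j<\tau<j+1$. Along this strip it grows like $\frac12(1-\beta_1^2/\beta_2^2)\lambda_1^2$, while the bulk exponents grow linearly. Hence {\bf for $\beta_2>\beta_1$, every CPM$_j$ with $j\ge1$ is a phase containing a half-infinite strip of the $\mu$ plane}. By symmetry the same holds for $j\le-1$. For example, at $\beta=1+3i$ and $\mu=9+6i$ the moment $\la|z|^\mu\ra$ has exponent $\Phi_1=24.5$, whereas CPM$_0$ gives $23$ and SG gives $9$.

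The LYF region also splits. For $k\ne0$ the edge term exceeds the LYF term when
$$|k|\big(|\beta|^2-\tfrac12\big)>\Big(\frac1{4\beta_1}-\beta_1\Big)^2 .$$

We turn to the principal branch. Let $D$ be the distance from $\beta_1\mu_2$ to $\beta_2\mathbb Z$, and define
\begin{equation}
\mathcal C=\Big\{\mu:\ \beta_1\mu_1>y+\sqrt{y^2-1+D^2}\Big\},\qquad
\Psi=\begin{cases}\frac12\big(1+\beta_1^2\mu_1^2-D^2\big),&\mu\in\mathcal C,\\ \mu_1F,&\mu\notin\mathcal C.\end{cases}
\end{equation}

{\bf Theorem 2.} {\it For the principal branch, $N^{-1}\ln|\la z^\mu\ra|\to\Psi$ in $L^1_{\rm loc}$ on the half-plane $\mu_1>-2$. Let $\mu\in\mathcal C$, excluding the points with $\mu_1\in\mathbb Z$ and $D=0$. If a unique integer $k$ minimizes $|\beta_1\mu_2+k\beta_2|$, then}
\begin{equation}\label{branch}
\la z^\mu\ra=(1+o(1))\,\frac{\sin\pi(\mu-k)}{\pi(\mu-k)}\;Me^{N(\beta_1\mu+ik\beta_2)^2/2}.
\end{equation}

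Thus $\mathcal C$ consists of infinitely many horizontal bands of height $\beta_2/\beta_1$. The CPM exponent in Eq.~(28) of [8] is $w(\beta\mu)$, which is our $\Phi_0$ when $\mu=k$ is an integer. For real non-integer $\mu\in\mathcal C$ the true exponent is $w(\beta_1\mu)$, which is larger by $\beta_2^2\mu^2/2$.

\medskip
{\bf Corollary.} {\it Give each zero of $\mu\mapsto Z_k(\mu)$ in $\mu_1>-2$ the weight $1/N$, with multiplicity. These measures converge vaguely to $\Delta\Phi/2\pi$. For $\la z^\mu\ra$ the limit is $\Delta\Psi/2\pi$.}
\medskip

For example, the line between CPM$_{j-1}$ and CPM$_j$ carries asymptotically $N\beta_1|\beta|/2\pi$ zeros per unit length.

\section{String phases}

In [8] the bosonic string of genus $g$ in dimension $1<d<25$ is assigned the parameters
\begin{equation}
t=\frac{25-d}{24},\qquad\beta=\sqrt t-i\sqrt{1-t},\qquad\mu=2(1-g)\big(t+i\sqrt{t(1-t)}\big).
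\end{equation}
This assignment is conjectural, and the statements below concern only the REM at these parameters. We use the moment $\la|z|^\mu\ra$, for which the sign of $\beta_2$ is irrelevant. The temperature lies in region SG for $d<19$ and in region LYF for $d>19$.

For the sphere, $\lambda_1=2t^{3/2}$ and $|\lambda_2|=2t\sqrt{1-t}$. No CPM$_j$ with $j\ne0$ is present. CPM$_0$ exceeds the bulk term exactly when
$$2t\big(\sqrt t-\sqrt{1-t}\big)>1,$$
that is, for $d<d_*\approx4.1$. So the largest exponent is CPM for $1<d<d_*$, SG for $d_*<d<19$ and LYF for $19<d<25$. In [8] the sphere is in the CPM phase for all these $d$. The value $(1+4t)/2$ found there is the exponent of $\la|z|^2\ra$, which corresponds to keeping $\lambda=\beta\mu=2\sqrt t$. The classification therefore depends on how the complex power is defined.

For $g\ge2$ the average converges absolutely if and only if $(g-1)(25-d)<24$. This holds in region SG as well as in region LYF. For example, genus $3$ requires $d>13$.

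\section{Conclusions}

We have found the asymptotics of the single-valued complex moments of the REM in the whole half-plane where they exist, apart from a discrete set of $\mu$. We have also found the phase diagram of the principal branch. In both cases the CPM phase can split into infinitely many phases.

We have not treated $\beta$ on the coordinate axes or on the borders of the three regions. Outside $\mathcal C$, the lower bound in Theorem 2 holds only in the $L^1_{\rm loc}$ sense. The hypotheses of [8], that trees and the two-dimensional free field share the REM phase diagram, are not addressed here. Theorems 1 and 2 identify the diagram with which those models should be compared.

\appendix
\section{REM's solution for the single-valued moments}

As in [8] we start from the characteristic function of $z$, but we write it in spiral coordinates. It is then an entire function of one coordinate, and the contour can be deformed separately for each term of its expansion. The positive constants $c,C,\delta$ do not depend on $N$ or $\theta$. Put
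\begin{equation}
\phi(x)=\la f_\theta(X-x)\ra .
\end{equation}
For real $x$ we have $\phi(x)^M=\la\exp(2i\re\xi z)\ra$ with $\xi=e^{-\beta x+i\theta}$.

\subsection{Decay of the characteristic function}

For $\beta_1<\frac12$ let $y_*=\beta_1+1/(4\beta_1)$ and $x_*=Ny_*$. For $\beta_1\ge\frac12$ let $y_*=1$ and $x_*=N-\frac12\ln(2\pi N)$. Then $y=y_*$ in SG and LYF, and $y>y_*$ in PM.

\medskip
{\bf Lemma 1.} {\it For large $N$, $|\phi(x_*-t)|^M$ is at most $\exp(-ce^{ct})$ for $0\le t\le\sqrt N$, and at most $e^{-Nt}$ for $t\ge\sqrt N$.}
\medskip

{\it Proof.} Let $G$ be standard normal and $\psi(\xi)=\la\exp(2i\re\xi e^{\beta G})\ra$. We claim that $|\psi(\xi)|\le(1+|\xi|^2)^{-c}$. Near $0$ this holds because the planar vector $e^{\beta G}$ has nondegenerate covariance. On annuli it holds because $|\psi|<1$.

For large $\xi$, consider the phase $h(t)=2\re\xi e^{\beta t}$. Since $\beta$ and $\beta^2$ are independent over $\mathbb R$, we have $|h'|+|h''|\ge c|\xi|e^{\beta_1t}$. Also $|h''|+|h'''|\le C|\xi|e^{\beta_1t}$. So each unit interval splits into boundedly many pieces on which $h'$ is monotone and one of $|h'|,|h''|$ stays above $c|\xi|e^{\beta_1t}$. Van der Corput's lemma [9], summed against the Gaussian weight, gives $|\psi|\le C|\xi|^{-1/2}$. This proves the claim.

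Write $X=X'+G$ with $X'$ independent of $G$ and of variance $N-1$. Then
$$|\phi(x)|\le\chi(x)=\big\la(1+e^{2\beta_1(X'-x)})^{-c}\big\ra,\qquad 1-\chi(x)\ge c\,\la\min(1,e^{2\beta_1(X'-x)})\ra .$$
Let $x=x_*-t$ with $0\le t\le\sqrt N$. For $\beta_1<\frac12$, the event $X'\le x$ gives $M(1-\chi)\ge ce^{2\beta_1t}$, because $2\beta_1<y_*$. For $\beta_1\ge\frac12$, the event $x\le X'\le x+1$ gives $M(1-\chi)\ge ce^t$. This proves the first bound. The second follows for $t\le N^2$ from the monotonicity of $\chi$. For $t\ge N^2$ it follows from $\chi(x)\le\la e^{-2c\beta_1(X'-x)}\ra\le e^{-c\beta_1t}$. $\square$
\medskip

In particular $z$ has a bounded density, so $Z_k$ is holomorphic for $\mu_1>-2$.

\subsection{Integral representation}

Suppose $m(x)$ is entire and has, as $\re x\to+\infty$ in horizontal strips, an asymptotic expansion in exponentials $e^{\kappa x}$ with $\kappa\in\lambda-\mathcal L$. Let $J(m,x)$ be the finite part of $\int_x^{x+\infty}m$: the non-decaying exponentials are subtracted, and each is assigned the integral $-e^{\kappa x}/\kappa$. Then $J$ is linear in $m$, and $J(m,x)-J(m,x')=\int_x^{x'}m$.

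For $0<\mu_1<1$, the substitution $v=e^{\beta t+i\theta}$ and the Mellin transform of the Bessel function give the classical formula (see [10])
\begin{equation}\label{tate}
\frac{\beta_1}\pi\int_0^{2\pi}e^{-ik\theta}\hat f_\theta(\lambda)\,d\theta
=\int_{\mathbb C}\big(e^{2i\re v}-1\big)v^{-a}\bar v^{-b}\frac{d^2v}{\pi|v|^2}=\gamma_k(\mu).
\end{equation}
Substitute $v=\xi z$, average over $z$ by Fubini's theorem, and continue analytically in $\mu$. For $\mu_1>-2$, $\lambda\notin\mathcal L$ and any real $x_0$ we get
\begin{equation}\label{rep}
\gamma_k(\mu)Z_k(\mu)=\frac{\beta_1}\pi\int_0^{2\pi}e^{-ik\theta}\Big[\int_{-\infty}^{x_0}e^{\lambda x}\phi^Mdx+J(e^{\lambda x}\phi^M,x_0)\Big]d\theta .
\end{equation}

\subsection{Monomials and their heights}

We have $f_\theta(t)=\sum_{s\in\mathcal L}c_se^{st}$, where $c_s=i^{p+q}e^{i(p-q)\theta}/(p!\,q!)$ for $s=p\beta+q\bar\beta$. Let $f^{(n)}$ be the part with $\re s\le n\beta_1$. Then
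\begin{equation}
\Lambda:=M(\phi-1)=\sum_{0<\re s\le n\beta_1}P_s+R_n,\qquad P_s(x)=c_se^{N(1+s^2)/2-sx},
\end{equation}
$$R_n(x)=\frac M{\sqrt{2\pi N}}\int(f_\theta-f^{(n)})(t)\,e^{-(t+x)^2/2N}dt .$$
Define
\begin{equation}\label{es}
e_*(\zeta)=\tfrac12(1-Q(\zeta)),\qquad e_s(\zeta)=w(s)-\re(s\zeta)=e_*(\zeta)+\tfrac12Q(s-\zeta).
\end{equation}
Thus $|P_s(N\zeta)|=|c_s|e^{Ne_s(\zeta)}$. Call $n\beta_1\le\re\zeta\le(n+1)\beta_1$ the $n$-th strip. For $\zeta$ in it, $|f_\theta-f^{(n)}|(t)\le Ce^{t\re\zeta}$ for all real $t$. A Gaussian integration gives
\begin{equation}\label{Rb}
|R_n(N\zeta+t)|\le Ce^{Ne_*(\zeta)-t\re\zeta},\qquad t\in\mathbb R .
\end{equation}

At $\zeta=y$ we have
\begin{equation}\label{neg}
e_*(y)\le0,\qquad e_s(y)\le0\quad\text{for } s\in\mathcal L,\ 0<\re s\le y .
\end{equation}
Equality holds only for $s=\beta,\bar\beta$ in PM, for $s=2\beta_1$ in LYF, and for $e_*$ in SG. To see this, note that $e_\beta(y)=w(\beta)-F$ equals $0$, $\frac14-\frac12|\beta|^2$ and $\frac12[(1-\beta_1)^2-\beta_2^2]$ in PM, LYF and SG respectively. The last is negative when $\beta_1\le y=1$. By (\ref{es}), among the $s$ with $2\beta_1\le\re s\le y$ the largest value is attained only at $s=2\beta_1$, and equals $2(\frac14+\beta_1^2-F)$. For $\beta_1\le\frac12$ this is zero in LYF and negative in PM. For $\beta_1>\frac12$ and $2\beta_1\le y$ it is at most $\frac12-2\beta_1^2<0$.

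A {\it monomial} of level $n$ and degree $r+l$ is
$$m=e^{\lambda x}R_n^{\,r}P_{s_1}\cdots P_{s_l},\qquad\re s_i\le n\beta_1 .$$
Put $\kappa=\lambda-\sum s_i$, which is nonzero. The {\it height} of $m$ is
$$H(\zeta)=\re(\lambda\zeta)+re_*(\zeta)+\sum e_{s_i}(\zeta).$$
By (\ref{Rb}), for $\zeta$ in the $n$-th strip and real $t$,
\begin{equation}\label{mb}
|m(N\zeta+t)|\le Ce^{NH(\zeta)+(\re\kappa-r\re\zeta)t}.
\end{equation}
For $r\ge1$ the height has a saddle point $\zeta_m=\kappa/r$:
\begin{equation}\label{H}
H(\zeta)=V-\tfrac r2Q(\zeta-\zeta_m),\qquad V=r\,w(\zeta_m)+\sum w(s_i).
\end{equation}
Call $m$ {\it admissible} if $\re\zeta_m$ is strictly larger than $y$ and than every $\re s_i$. Call it {\it simple} if $r=1$ and the $s_i$ are all $\beta$ or all $\bar\beta$. The admissible simple monomials correspond exactly to the terms CPM$_j$ that are present, and they have $V=\Phi_j$.

\subsection{Comparison of the saddle points}

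Put $\Phi_{\rm e}=\lambda_1y+e_*(y)$. In every case some bulk term has exponent at least $\Phi_{\rm e}$, so $\Phi_{\rm e}\le\Phi$.

\medskip
{\bf Lemma 2.} {\it An admissible monomial that is not simple has $V<\Phi$. If $\beta_2<\beta_1$, this holds for every admissible monomial of degree at least $2$.}
\medskip

{\it Proof.} Let $u=\re\zeta_m$.

{\it Case $\beta_2\ge\beta_1$.} Here $Q(\beta)\le0$. Also $w(\beta)\le F$: this is (\ref{neg}) if $\beta_1\le y$, and otherwise $w(\beta)\le\frac12<F$. Each of the following operations on the list $(s_i)$, at fixed $r$ and $\lambda$, preserves admissibility and strictly increases $V$.

(i) If $s=p\beta+q\bar\beta$ with $p>q\ge1$ or $q>p\ge1$, replace $s$ by $s-\sigma$, where $\sigma=2\beta_1\min(p,q)$. The gain is $\sigma(u-\re s)+\sigma^2/2r+\sigma^2/2$.

(ii) If $s$ is real, delete it. The gain is $su-w(s)+s^2/2r$. Here $su-w(s)\ge0$, by (\ref{neg}) if $s\le y$, and by $u>s>1$ otherwise.

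(iii) Split $n\beta$, $n\ge2$, into $n$ copies of $\beta$, and likewise $n\bar\beta$. The gain is $\frac12(n-1)(1-nQ(\beta))$.

(iv) Delete a pair $\beta,\bar\beta$. The gain exceeds $2\beta_1u-2w(\beta)>0$.

We may therefore assume that the list consists of $l$ copies of $\beta$, or of $\bar\beta$. Then
$$V(r)=\frac r2+\frac{Q(\kappa)}{2r}+l\,w(\beta)$$
is strictly convex or strictly increasing in $r$. Admissibility gives $r<r_*=\re\kappa/y$. Hence $V(r)<\max(V(1),V(r_*))$ for $r\ge2$. Here $V(1)$ is the exponent of a condensed term that is present, and
$$V(r_*)\le\tfrac12r_*(1+y^2)+lF=\lambda_1y+r_*e_*(y)\le\Phi_{\rm e}.$$

{\it Case $\beta_2<\beta_1$.} Consider a ray $\zeta=y+t(1+i\rho)$, $t\ge0$, with $|\rho|\le1$. Along it $e_*$ and every $e_s$, $s\ne0$, strictly decrease. If $\re s\le y$, then $e_s\le0$ at the start of the ray. If $\re s>y$, then $e_s\le e_*\le0$ at the point of the ray with $\re\zeta=\re s$, by (\ref{es}). So at the point $\zeta'$ of the ray with $\re\zeta'=u$, the numbers $e_*$ and $e_{s_i}$ are all negative. For degree at least $2$, (\ref{H}) gives
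$$V\le H(\zeta')<\re(\lambda\zeta')+e_*(\zeta')=\Phi_0-\tfrac12Q(\zeta'-\lambda).$$
Note that $\lambda_1\ge u>y$, so CPM$_0$ is present. If $|\lambda_2|\le\lambda_1-y$, take the ray through $\lambda$. Then $Q(\zeta'-\lambda)\ge0$ and $V<\Phi_0$. Otherwise take $\rho=\operatorname{sgn}\lambda_2$. Then $Q(\zeta-\lambda)$ increases along the ray, so $V<\Phi_0-\frac12Q(y-\lambda)=\Phi_{\rm e}$. $\square$

\subsection{Deformation of the contours}

Call a quantity {\it negligible} if it is $O(e^{N(\Phi-\delta)})$. Let $m$ have level $n$, and let $\zeta$ lie in the $n$-th strip, with $\re\zeta\ge y$ and $H(\zeta)<\Phi$. If $r=0$, then $J(m,N\zeta)=-m(N\zeta)/\kappa$ is negligible. For $r\ge1$ there are three cases.

(a) Suppose $\re\zeta_m<\re\zeta$. By (\ref{mb}), $J(m,N\zeta)$ is negligible.

(b) Suppose $\re\zeta_m>\re\zeta$ and $m$ is simple. By (\ref{mb}), the integral from $N\zeta-\infty$ to $N\zeta$ is negligible. So we may replace $J$ by the finite part integral over the whole line. This is known exactly:
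\begin{equation}\label{full}
{\rm f.p.}\int e^{\kappa x}R_n(x)\,dx=Me^{N\kappa^2/2}\hat f_\theta(\kappa).
\end{equation}
The identity follows from Fubini's theorem for $\kappa$ inside the $n$-th strip, and from analytic continuation to the right of it.

(c) In the remaining cases, move $\zeta$ vertically to $\im\zeta=\im\zeta_m$, and then horizontally to the right edge of the strip. By (\ref{H}), the height on this path is at most $\max(H(\zeta),V)$. If $\re\zeta_m=\re\zeta$, then $V\le H(\zeta)$. Otherwise $m$ is admissible and not simple, so $V<\Phi$ by Lemma 2. The integral along the path is therefore negligible. At the endpoint substitute
$$R_n=R_{n+1}+\sum_{\re s=(n+1)\beta_1}P_s .$$
There $e_s\le e_*$ for the new $s$, by (\ref{es}). So the resulting monomials of level $n+1$ again have height less than $\Phi$, and we repeat the procedure with each of them.

The procedure stops after finitely many steps, since $\re\zeta_m\le\max(\lambda_1,0)$. Only the terms (\ref{full}) remain.

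\subsection{The condensed and bulk terms}

In this subsection we assume $\mu_1>0$ if $\beta$ is in PM. In (\ref{rep}) take $x_0=x_*$ in SG and $x_0=Ny$ otherwise. Let $n_0=\lfloor y/\beta_1\rfloor$ and $R=R_{n_0}$. Expand $e^{\lambda x}\phi^M=e^{\lambda x}(1+\Lambda/M)^M$ into monomials of level $n_0$. Their coefficients are bounded by, and converge to, those of $e^{\lambda x}e^\Lambda$.

{\it The remainder near $x_0$.} Put $\epsilon_N=Me^{-x_0^2/2N}/\sqrt{2\pi N}$, so that $\epsilon_N\to1$ in SG. Exactly,
\begin{equation}\label{loc}
R(x_0+t)=\epsilon_Ne^{-tx_0/N-t^2/2N}\,G_N\Big(\frac{x_0+t}N\Big),\qquad
G_N(\zeta)=\int(f_\theta-f^{(n_0)})(t)\,e^{-\zeta t-t^2/2N}dt .
\end{equation}
If $y\notin\mathcal L$, then $G_N\to\hat f_\theta$ uniformly in a complex neighborhood of $y$. Indeed, dominated convergence applies to the half-line $t<0$, and to $f_\theta$ on $t>0$. For $f^{(n_0)}$ on $t>0$, use that $\int_0^\infty e^{-vt-t^2/2N}dt\to1/v$ locally uniformly in $|\arg v|<3\pi/4$. Together with (\ref{Rb}), this gives $|R(x_0+t)|\le C\epsilon_Ne^{-t/2}$ for $t\ge0$.

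We need these sharp statements only in SG, where $y=1\notin\mathcal L$, and for the edge term. The edge term is linear in $R$ and has $k\ne0$. If $y\in\mathcal L$, the offending term of $f^{(n_0)}$ does not depend on $\theta$ and is removed by the $\theta$ integration.

{\it The highest monomials.} We have $H(y)=\lambda_1y+re_*(y)+\sum e_{s_i}(y)$. A monomial with $r=0$ survives the $\theta$ integration only if $\sum\im s_i=k\beta_2$. In LYF we have $Q(\beta)<0$. So (\ref{es}), (\ref{neg}) and the gain in (iii) give $e_s(y)\le|\im s/\beta_2|\,e_\beta(y)$, with equality only for $s=\beta,\bar\beta,2\beta_1$.

By this and (\ref{neg}), every surviving monomial has $H(y)\le\Phi-\delta$, except for the following families, each of which matters only when its bulk term is leading:
$$\text{PM: }P_\beta^pP_{\bar\beta}^q,\qquad\text{SG: }R^r,\qquad\text{LYF: }P_\beta^kP_{2\beta_1}^l,\qquad\text{edge: }RP_{2\beta_1}^l .$$
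We omit the factor $e^{\lambda x}$. For $k<0$ replace $P_\beta^k$ by $P_{\bar\beta}^{|k|}$. In the variable $t=x-x_0$, we have $P_{2\beta_1}=-e^{-2\beta_1t}$ in LYF. With the limiting coefficients and the limiting form of (\ref{loc}), the four families sum to
\begin{equation}\label{lim}
\exp\big(2i\re\xi\la z\ra\big),\qquad
\exp\big(\hat f_\theta(1)e^{-t}\big),\qquad
\frac{P_\beta^k}{k!}\exp\big(-e^{-2\beta_1t}\big),\qquad
\epsilon_N\hat f_\theta(y)e^{-yt}\exp\big(-e^{-2\beta_1t}\big).
\end{equation}

{\it The part $x>x_0$.} For real $t\ge0$, every factor $P_s$ or $R$ is $O(e^{-ct})$. Fix a degree $r_0$ with $cr_0>|\lambda_1|+1$ and $r_0>\mu_1$. Monomials of degree above $r_0$ are integrated along the real axis. By dominated convergence, those in the families give the corresponding terms of (\ref{lim}). The sum of the others is negligible.

Finitely many monomials remain. Those with $r=0$ are integrated exactly. Those with $r\ge1$ and $H(y)<\Phi$ go through the procedure of the previous subsection, starting at $\zeta=y$. In SG the passage from $x_0$ to $Ny$ has length $O(\ln N)$ and gives a negligible term.

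Finally, let $r\ge1$ and $H(y)=\Phi$. Then $m$ is in the SG or edge family, and $\Phi=\Phi_{\rm e}$. We claim that $\kappa-ry\notin[0,\infty)$. Otherwise $\lambda$ would be real and, as $\lambda\ne y$, larger than $y$. This would give $\Phi_0=\Phi_{\rm e}+\frac12(\lambda-y)^2>\Phi$.

So there is a small $\omega$ with $\re\omega>0$ and $\re[(\kappa-ry)\omega]<0$. Integrate from $x_0$ to $N(y+\omega)$. By (\ref{loc}) and dominated convergence, the normalized integral tends to $\hat f_\theta(y)^r/(ry-\kappa)$. This is the finite part of the integral over $t>0$ of the corresponding term of (\ref{lim}). At $y+\omega$ the height is less than $\Phi$, and the procedure applies from there.

{\it The condensed terms.} We determine which monomials reach case (b). If $n_0\ge1$, step (c) creates only factors $P_s$ with $\re s\ge2\beta_1$. So these monomials are the initial $RP_\beta^j$ and $RP_{\bar\beta}^j$ with $\lambda_1-j\beta_1>y$.

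If $n_0=0$, then $R$ itself reaches (b) when $\lambda_1>y$. For $j\ge1$, the monomials $R_1P_\beta^j$ and $R_1P_{\bar\beta}^j$ are created from $R_0^{j+1}$ at $\re\zeta=\beta_1$. They reach (b) exactly when $\lambda_1-j\beta_1>\beta_1$, a condition which also guarantees that $R_0^{j+1}$ went through (c).

In both cases we obtain each admissible simple monomial, with coefficient $(j+1)\binom M{j+1}M^{-j-1}\to1/j!$. By (\ref{tate}) and (\ref{full}), the monomial $RP_\beta^j$ contributes to $Z_k$ the amount
$$(1+o(1))\frac{(i\la z\ra)^j}{j!}\,Me^{N(\lambda-j\beta)^2/2}\,\frac{\gamma_{k-j}(\mu-j)}{\gamma_k(\mu)}=(1+o(1))\binom aj\la z\ra^jMe^{N(\lambda-j\beta)^2/2}.$$
The case of $\bar\beta$ is symmetric. These are the terms (\ref{cond}).

{\it The part $x<x_0$.} In PM, (\ref{neg}) shows that $\phi^M$ differs from the first function in (\ref{lim}) by $o(1)$ for each $t$. Dominated convergence applies because $|\phi|\le1$ and $\lambda_1>0$. In SG, $\phi^M$ tends to the second function, and Lemma 1 gives the domination.

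In LYF, Lemma 1 makes the range $t<-\sqrt N$ superexponentially small. For $-\sqrt N\le t\le0$, write $\Lambda=-e^{-2\beta_1t}+\Lambda'$. Each term of $\Lambda'$ is bounded by $e^{Ne_s(y)+O(\sqrt N)}$ or $e^{Ne_*(y)+O(\sqrt N)}$, and so is exponentially small. Expand
$$\phi^M=\sum_r\binom MrM^{-r}\Lambda'^{\,r}\big(1-e^{-2\beta_1t}/M\big)^{M-r}.$$
The terms beyond some fixed $r$ are negligible. In the others, the last factor tends to $\exp(-e^{-2\beta_1t})$ and is at most $\exp(-e^{-2\beta_1t}/2)$. After the $\theta$ integration only the LYF and edge families can be non-negligible, and they give the last two functions in (\ref{lim}).

{\it The amplitudes.} Adding the two parts, each leading bulk term is given by (\ref{rep}) with $\phi^M$ replaced by its function in (\ref{lim}). In PM this is (\ref{rep}) for the constant $\la z\ra$. In the other cases use (\ref{tate}) and
$${\rm f.p.}\int e^{\kappa t}\exp(-Be^{-\sigma t})\,dt=\sigma^{-1}B^{\kappa/\sigma}\,\Gamma(-\kappa/\sigma),\qquad\re B>0 .$$
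The result is (\ref{bulk}), which proves (\ref{main}).

The poles of $\Gamma(-\lambda)$ and $\Gamma(\frac{y-\lambda}{2\beta_1})$ are at excluded points or at real $\lambda>y$, where these terms do not lead. The $\theta$ integral in the SG amplitude is entire in $\lambda$, and by (\ref{tate}) it is nonzero at $\lambda=1$. So its zeros are discrete. If $\binom aj=0$ for a term that is present, then $a$ and $b$ are nonnegative integers, so $\lambda\in\mathcal L$. The same holds for $\binom bj$. The other amplitudes are products of nonzero Gamma factors.

\subsection{Negative replica numbers}

Let $\beta$ be in PM and $-2<\mu_1\le0$. Put $W=z/\la z\ra$. It suffices to show that $W\to1$ in probability, and that the density $p$ of $W$ tends to zero uniformly on $|v|\le\frac12$.

With $\sigma=\min(2,1/\beta_1)>1$ we have
$$M\la|e^{\beta X}|^\sigma\ra/|\la z\ra|^\sigma=e^{-N\sigma\beta_1(y-y_*)}.$$
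Fix a small $\epsilon>0$, and let $W'$ be the part of $W$ coming from the levels $X_i\le N(y-\epsilon)$. Its terms are at most $e^{-\epsilon\beta_1N}$ in modulus. By the last display its mean tends to $1$ and its variance is exponentially small. Bernstein's inequality gives $P(|W'-1|>\delta)\le C\exp(-ce^{cN})$. Since $y>1$, also $P(W\ne W')\to0$. Hence $W\to1$.

Let $K$ be a Schwartz kernel whose Fourier transform equals $1$ on a large disc, rescaled to the length $\rho=e^{-\beta_1(Ny-x_*+\sqrt N)}$. By Lemma 1, $\|p-p*K\|_\infty\to0$. Now $p*K(v)=\la K(v-W)\ra$. For $|v|\le\frac12$, the event $|W-1|\le\frac14$ contributes $o(1)$ by the decay of $K$. The event $\{W=W',\ |W-1|>\frac14\}$ contributes $o(1)$ by the Bernstein bound.

On the remaining event some $X_i>N(y-\epsilon)$. Fix the other levels. As $X_i$ varies, $W$ moves along a logarithmic spiral with speed at least $ce^{-\epsilon\beta_1N}$. This spiral has length at most $Cr$ in any disc of radius $r$, so the integral of $|K|$ along it is at most $C/\rho$. Summing over $i$, the contribution is at most
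$$C\rho^{-1}e^{N(e_*(y-\epsilon)+\epsilon\beta_1)}=e^{N(e_*(y)+\beta_1(y-y_*)+O(\epsilon)+o(1))}.$$
This tends to zero for small $\epsilon$, because $e_*(y)\le-(y-y_*)$ and $\beta_1<1$.

It remains to prove divergence for $\mu_1\le-2$, in all regions. Divide the levels into three groups and place group $r=0,1,2$ at $t_r=2\pi r/(3\beta_2)$. Choose the sizes $M_r$ so that $M_re^{\beta_1t_r}=\alpha M+O(1)$ for a constant $\alpha>0$. Shifting groups $1$ and $2$ by $\tau_1$ and $\tau_2$ gives, locally in $C^1$,
$$\frac z{\alpha M}=1+e^{2\pi i/3+\beta\tau_1}+e^{4\pi i/3+\beta\tau_2}+O(1/M).$$
The main part has a nondegenerate zero at $\tau=0$. So for large $M$ the map $(X_i)\mapsto z$ has a zero at which it is a submersion. The density of $z$ is then bounded below near $0$, and $\la|z|^{\mu_1}\ra=\infty$ for $\mu_1\le-2$. Theorem 1 is proved. $\square$

\section{The principal branch and the zeros}

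Fix $\mu$ with $\mu_1>0$, outside the discrete set where $D=0$ and $\mu_1\in\mathbb Z\cup\{y/\beta_1\}$. Then Theorem 1 applies for every $k$. The Fourier coefficients of $e^{i\mu\varphi}$ on $(-\pi,\pi)$ are
$$b_k=\frac{\sin\pi(\mu-k)}{\pi(\mu-k)}.$$
We show that there is $k_0$ such that, for every $\epsilon>0$,
\begin{equation}\label{sum}
\la z^\mu\ra=\sum_{|k|<k_0}b_kZ_k(\mu)+O\big(e^{N(\mu_1F+\epsilon)}\big).
\end{equation}

{\it Moderate $k$.} Use (\ref{rep}) with $x_0=Ny$. The part $x<x_0$ and the monomials of high degree are $O(e^{N\mu_1F})$, by (\ref{Rb}) and (\ref{neg}). The other monomials and their descendants belong to a finite list that does not depend on $k$. For $|k|\ge k_0$ all of them have $|\kappa|\ge1$, and those with $r\ge1$ have $V\le\mu_1F$, because $|\im\kappa|$ is large.

Apply the procedure of Appendix A, using step (c) also in place of (b). The heights never exceed $\mu_1F$, and the paths have length $O(N|k|)$. By Stirling's formula, $1/\gamma_k(\mu)=O(|k|^{1+\mu_1})$. Hence
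\begin{equation}\label{mod}
|Z_k(\mu)|\le CN|k|^{2+\mu_1}e^{N\mu_1F},\qquad|k|\ge k_0 .
\end{equation}

{\it Large $k$.} Let $\eta$ be a smooth step from $0$ to $1$ on $[Ny,Ny+1]$. Mark the levels independently with probabilities $\eta(X_i)$. Let $B$ be the marked set and $z'$ the sum over the unmarked levels.

The terms, the mean and the standard deviation of $z'$ are all $O(e^{NF})$. To check the last two, use $M\la e^{y(X-Ny)}\ra\le1$. This bounds the truncated moments of $e^{\beta_1X}$ and $e^{2\beta_1X}$ directly when the exponent $\beta_1$ or $2\beta_1$ exceeds $y$. Otherwise use (\ref{neg}), and for the mean subtract the marked part, which is bounded by the same inequality. With $\rho=N^2e^{NF}$, Bernstein's inequality gives $P(|z'|>c\rho)\le Ce^{-c'N^2}$.

Let $\chi$ be a smooth step from $0$ to $1$ on $[1,2]$, and put
$$\Theta=\chi(|z|/\rho)\,1\{|z'|\le\beta_2\rho/(2|\beta|)\}.$$
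By the Cauchy--Schwarz inequality, inserting $\Theta$ changes $\la z^\mu\ra$ and each $Z_k$ by $O(\rho^{\mu_1})$, uniformly in $k$. Denote the modified moments by $Z_k^\Theta$.

Fix $B$ and the unmarked levels, and put $\mathcal D=\sum_{i\in B}\partial/\partial X_i$. Then $\mathcal D\ln z=\beta(1-z'/z)$. So on the support of $\Theta$ all the derivatives $\mathcal D^l\ln z$, $l\ge1$, are bounded, and $|\mathcal D\arg z|\ge\beta_2/2$. Integrate by parts $n$ times along $\mathcal D$, which gains a factor $|k|^{-n}$.

Let $\varphi_N$ be the density of $X$. The derivatives of order at most $n$ of the weight $\prod_{i\in B}\eta(X_i)\varphi_N(X_i)$ are bounded by
$$C_n|B|^n\prod_{i\in B}(X_i/N)^n\,\varphi_N(X_i)\,1\{X_i\ge Ny\}.$$
On the support of $\Theta$ we also have $|z|^{\mu_1}\le C|B|^{\mu_1}\sum_{i\in B}e^{\lambda_1X_i}$. Since $y\ge1$, we have $M\la(X/N)^n;X\ge Ny\ra\le C_n$. The sum over $B$ is therefore controlled by $\sum_rr^{n+\mu_1+1}C_n^r/r!<\infty$, and
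$$|Z_k^\Theta|\le C_n|k|^{-n}e^{Nw(\lambda_1)}\qquad\text{for every }n .$$

The Fourier series of $e^{i\mu\varphi}$ converges boundedly almost everywhere, so $\la z^\mu\Theta\ra=\sum b_kZ_k^\Theta$. The terms with $|k|>e^{\epsilon N}$ sum to less than any exponential. In the others, replace $Z_k^\Theta$ by $Z_k$ and use (\ref{mod}). After renaming $\epsilon$, this proves (\ref{sum}).

{\it Comparison of the terms.} Put $\Psi_0=\frac12(1+\lambda_1^2-D^2)$. For any $k$, a condensed term that is present satisfies
$$\Phi_j\le\Psi_0-|j|\big[\beta_1u+\tfrac12|j|\beta_1^2-w(\beta)\big],\qquad u=\lambda_1-|j|\beta_1 .$$
For $j\ne0$ the bracket is positive. If $\beta_1\le y$, this follows from $\beta_1u>F\ge w(\beta)$. Otherwise it follows from $\beta_1u>1$. For $j=0$, the value $\Psi_0$ is attained exactly at the $k$ minimizing $|\beta_1\mu_2+k\beta_2|$. Finally,
$$\Psi_0-\mu_1F=\tfrac12\big[(\lambda_1-y)^2-(y^2-1)-D^2\big].$$
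So (\ref{sum}) and Theorem 1 give (\ref{branch}) in $\mathcal C$. Outside $\mathcal C$ they give $\limsup N^{-1}\ln|\la z^\mu\ra|\le\mu_1F$. For $-2<\mu_1\le0$ the same bound follows from $|\la z^\mu\ra|\le e^{\pi|\mu_2|}Z_0(\mu_1)$.

{\it Passage to $L^1_{\rm loc}$.} We use Theorem 4.1.9 of [11]. A sequence of subharmonic functions $u_N$ on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$. Along that subsequence $\limsup u_N\le u$ everywhere, with equality almost everywhere.

Take $u_N=N^{-1}\ln|\la z^\mu\ra|$. It is locally uniformly bounded above, by Theorem 1 for $k=0$ at two real values of $\mu$. Also $u_N(0)=0$. Any subsequential limit $u$ equals $\Psi$ almost everywhere on $\mathcal C$. On the connected set $\{\mu_1>-2\}\setminus\bar{\mathcal C}$, the subharmonic function $u-\mu_1F$ is nonpositive, and it vanishes at $0$. By the maximum principle it vanishes identically. This proves Theorem 2.

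In the same way, Theorem 1 gives $N^{-1}\ln|Z_k|\to\Phi$ almost everywhere, and hence in $L^1_{\rm loc}$. Indeed, ties between exponents occur on a null set of $\mu$. The one exception is a tie between the LYF and edge terms, and there the LYF term is larger by a factor $\sqrt N$. Taking distributional Laplacians proves the Corollary. $\square$

\end{document}
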